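# Modulational-stability border and oscillatory instability of dark solitons in a three-wave quadratic waveguide with a Bragg grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous-wave (CW) states and dark solitons (DSs) formed by two Bragg-coupled fundamental-frequency (FF) waves and their second harmonic (SH). Let $k>1$ be the wavenumber, $\alpha>0$ the effective mismatch and $D>0$ the SH diffraction coefficient. For $D\ge1$, and for $D<1$ outside an explicit range of small $\alpha$, the CW is shown to be modulationally stable exactly when $\alpha\ge4Dk(k-1)$. Dark and antidark solitons are proved to exist for all values of the three parameters. The main result is that a stable background does *not* make the fundamental DS stable, contrary to an earlier numerical conclusion. For $D$ below an explicit threshold, with at most one exceptional value, the DS has a quartet of complex eigenvalues at all large $\alpha$. The growth rate is proportional to $\alpha^{-3}$, and its coefficient is found in closed form.

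## 1. Introduction

A dark soliton can persist only on a stable background. In media with quadratic [$\chi^{(2)}$] nonlinearity this is a severe restriction, since spatial-domain CW states usually suffer modulational instability [1]. A Bragg grating can help, although in the four-wave grating model stable CWs were found only in special regimes [2].

The three-wave grating model of Mak, Malomed and Chu [3] is more favourable. Gubeskys and Malomed [4] found numerically that its CWs with a $\pi/2$ shift between the FF and SH are stable in a broad region. They constructed DSs numerically and by an approximate ansatz. From computed spectra and simulations at $D=1$, they concluded that the fundamental DS is stable whenever its background is. We know of no later analysis of this question.

At large mismatch the system reduces to the integrable massive Thirring model (MTM). Dark and antidark solitons of the MTM are known [5,6], and stability on nonzero backgrounds has been studied [7,8]. A perturbation of an integrable model can detach an internal mode from an edge of the continuous spectrum [9,10]. Resonance of such a mode with radiation is known to destabilize bright gap solitons [11,12] and lattice dark solitons [13].

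Our aim is to settle the CW and existence problems analytically, and to prove that this mechanism destabilizes the DSs of Ref. [4]. We use minimization of a second-order Lagrangian, as for the extended Fisher–Kolmogorov equation [14], and the far-field/core decomposition of Pogan and Scheel [15]. No numerical computation enters the proofs.

The model is set out in section 2, and CW states are treated in section 3. Solitons are constructed in section 4. The instability is proved in section 5, and section 6 summarizes the results and their limits.

## 2. The model

The equations of Refs. [3,4] are

$$
\begin{aligned}
&i(u_1)_z+i(u_1)_x+u_2+u_3u_2^*=0,\qquad i(u_2)_z-i(u_2)_x+u_1+u_3u_1^*=0,\\
&2i(u_3)_z+D(u_3)_{xx}+u_1u_2-qu_3=0 .
\end{aligned}
$$

Throughout, $k>1$, $\alpha=4k+q>0$, $D>0$, and

$$m=k-1,\qquad \varepsilon=1/\alpha,\qquad \delta=D\varepsilon .$$

The substitution $(u_1,u_2)=i\sqrt\alpha\,(u,v)e^{ikz}$, $u_3=-we^{2ikz}$ gives

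$$
\begin{aligned}
&i(u_z+u_x)-ku+v+wv^*=0,\qquad i(v_z-v_x)-kv+u+wu^*=0,\\
&2i\varepsilon w_z+\delta w_{xx}-w+uv=0 .
\end{aligned}\tag{1}
$$

At $\varepsilon=0$ this is the MTM. Stationary solutions $u=v^*=\sqrt\rho\,e^{i\theta}$, $w=W$ obey

$$\rho'=2\rho\sin2\theta,\qquad \theta'=W-m-2\sin^2\theta,\qquad W-\delta W''=\rho. \tag{2}$$

The $\pi/2$-shifted CW of Ref. [4] is $\rho=W=m$, $\theta=0 \pmod\pi$. Solutions tending to it have the first integral

$$W^2-\delta W'^2-2\rho\theta'=m^2. \tag{3}$$

To perturb a stationary solution, multiply $u$ and $v$ by $1+r\pm t+i(\varphi\pm\vartheta)$, respectively, and add $c_1+ic_2$ to $w$. Take $r,\vartheta,c_1\propto e^{-i\lambda z}$ and $\varphi,t,c_2\propto ie^{-i\lambda z}$. Put $(R,\Phi,T,\Theta)=\rho\,(r,\varphi,t,\vartheta)$ and $Z=(r,\varphi,T,\Theta)$. The linearized equations are

$$
\mathcal LZ\equiv\begin{pmatrix}\Theta'+\lambda\Phi-\rho c_1\\ -T'+\lambda R+2W\Phi-\rho c_2\\ \varphi'-\lambda\vartheta+2(\cos2\theta+W)t\\ -r'-\lambda t+2\vartheta\cos2\theta\end{pmatrix}=0, \tag{4}
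$$

$$(1-\delta\partial_x^2\pm2\varepsilon\lambda)(c_1\pm c_2)=2(R\pm\Phi). \tag{5}$$

A square-integrable solution with $\operatorname{Im}\lambda>0$ means instability. The eigenvalues are symmetric under $\lambda\to-\lambda$ and $\lambda\to\lambda^*$.

## 3. Modulational stability of CW solutions

The CW is called stable if all $\lambda$ are real for every real perturbation wavenumber $\Omega$.

**Theorem 1.** *The CW is unstable if $\alpha<4Dk(k-1)$. It is stable if $\alpha\ge4Dk(k-1)$ and*

$$\sqrt\alpha+\sqrt{4+\alpha/k}>2/\sqrt D. \tag{6}$$

Condition (6) always holds for $D\ge1$. For $D<1$ it holds when $\alpha\ge4(D^{-1/2}-1)^2$. At $D=1$, the instability part can also be read off from the constant term of the cubic in Ref. [4].

*Proof.* Let $A^2=\alpha m$ and $b=(\alpha+D\Omega^2)/2$. In terms of $X=(r,-i\vartheta,c_1/A)$ and $Y=(\varphi,it,c_2/A)$, Eqs. (4) and (5) read $\lambda Y=L_1X$, $\lambda X=L_2Y$, where

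$$L_1=\begin{pmatrix}0&\Omega&A\\ \Omega&-2&0\\ A&0&-b\end{pmatrix},\qquad L_2=L_1-\operatorname{diag}(2m,2m,0).$$

Hence $\mu=\lambda^2$ is an eigenvalue of

$$M=L_1L_2=\begin{pmatrix}\Omega^2+A^2&-2k\Omega&-Ab\\-2k\Omega&\Omega^2+4k&A\Omega\\-A(b+2m)&A\Omega&A^2+b^2\end{pmatrix},$$

and $\det M=\Omega^2(b\Omega^2+2A^2)(b-2Dkm)$. If $\alpha<4Dkm$, the determinant is negative for small $\Omega\ne0$. Then $M$ has a negative eigenvalue, and the CW is unstable.

Now let $\Omega\neq0$. The upper left $2\times2$ block of $M$ is symmetric. Its eigenvectors are $(\Omega,\tau_\pm)$ and its eigenvalues are $\mu_\pm=\Omega^2+A^2-2k\tau_\pm$, where $\tau_+>0>\tau_-$ solve

$$\tau^2+(2-A^2/2k)\tau=\Omega^2 .$$

Writing $\Delta(\mu)=\det(\mu-M)$ in this basis gives

$$\Delta(\mu_\pm)=\pm\frac{2k(\tau_+-\tau_-)A^2\Omega^2}{\Omega^2+\tau_\pm^2}(\tau_\pm-b)(\tau_\pm-b-2m).$$

Thus $\Delta(\mu_-)<0$, while $\Delta(\mu_+)>0$ if $\tau_+<b$. The last inequality is equivalent to

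$$(\alpha+D\Omega^2)(D\Omega^2+4+\alpha/k)>4\Omega^2,$$

which follows from (6) by the Cauchy–Schwarz inequality. Since $\mu_+<\mu_-$, the cubic $\Delta$ has three distinct real roots.

At $\Omega=0$ the roots are $0$, $4k$ and $2A^2+b^2$. If $\alpha\ge4Dkm$, then $\det M>0$ for all $\Omega\ne0$. The two positive roots therefore stay positive, and the third is positive too. ∎

## 4. Dark and antidark solitons

### 4.1. Stationary solitons

**Theorem 2.** *For all $k>1$, $\alpha>0$ and $D>0$, Eqs. (2) have two solutions with even positive $\rho$ and $W$. They approach the CW exponentially, and the FF field has opposite signs at $x=\pm\infty$. One is dark, with $\rho(0)<m$ and $W(0)<m$. The other is antidark, with $\rho(0)>m$ and $W(0)>m+2$. For both,*

$$\rho(0)=\frac{m^2-W(0)^2}{2\,[m+2-W(0)]}. \tag{7}$$

In particular, these DSs are never completely black, as was observed numerically in Ref. [4].

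*Proof.* Minimize

$$S_\delta[\theta]=\int_0^\infty\Big(\frac\delta2y'^2+\frac12y^2+2m\sin^2\theta\Big)dx,\qquad y=\theta'+2\sin^2\theta,$$

over $\theta\in H^2(0,\infty)$ with $\theta(0)=\pi/2$. For the antidark soliton, take $\theta(0)=-\pi/2$ and reverse the inequalities on $\theta$ below.

Discarding the part of $\theta$ before its last visit to $\pi/2$, and translating, can only lower $S_\delta$. So a minimizing sequence may be taken with $\theta\le\pi/2$. Along it, $\sin\theta$, $\theta'$ and $\theta''$ are bounded in $L^2$. A subsequence converges locally to a function whose action is at most the infimum, and which tends to some $j\pi$ with $j\le0$.

If $j<0$, this function equals $j\pi+\pi/2$ at some $x_1>0$. Then $\theta(x_1+\cdot)-j\pi$ is admissible and has strictly smaller action, which is impossible. Hence $j=0$, and a minimizer exists.

Set $W=m+y$ and $\rho=W-\delta W''$. The Euler–Lagrange equation is $\rho'=2\rho\sin2\theta$, so Eqs. (2) hold and the solution is smooth. The natural boundary condition is $W'(0)=0$. The reflection $\theta(-x)=2\theta(0)-\theta(x)$ therefore extends the solution to the whole line.

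We have $\rho=\mathrm{const}\cdot\exp(2\int\sin2\theta)$ with $\sin2\theta\to0$. Smooth local averages of $\rho$ tend to $m$, because $y\in H^1$. Hence $\rho>0$ and $\rho\to m$. Also $W>0$, since $W$ is the convolution of $\rho$ with $e^{-|x|/\sqrt\delta}/2\sqrt\delta$. The spatial exponents at the CW solve $\delta p^4-p^2+4m=0$. None is purely imaginary, so the convergence is exponential.

At $x=0$, Eqs. (2) and (3) give

$$\theta'(0)=W(0)-m-2,\qquad W(0)^2-m^2=2\rho(0)\theta'(0).$$

These relations exclude $\theta'(0)=0$ and imply (7). Since $\theta'(0)<0$ for the dark solution and $\theta'(0)>0$ for the antidark one, the stated inequalities follow. ∎

### 4.2. Large mismatch

With the upper signs for the dark soliton and the lower signs for the antidark one, define

$$h=\mp\frac1{\sqrt k\cosh(2\sqrt m\,x)\pm1},\qquad n=-h'/h .$$

Then $n\to\pm2\sqrt m$ as $x\to\pm\infty$, and

$$h'=-hn,\qquad n'=-4mh(1-mh),\qquad n^2=4m(1+2h-mh^2). \tag{8}$$

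At $\delta=0$ the solitons are those of the MTM [5,6]:

$$W=\rho_0=m(1+2h),\qquad \rho_0e^{2i\theta_0}=m(1+2h-2mh^2-ihn).$$

The dark one is the limit of the single-hole, or fundamental, DS of Ref. [4]. Let $L^2_\eta$ and $H^1_\eta$ denote the spaces with weight $e^{\eta|x|}$.

**Lemma.** *Let $0\le\eta<2\sqrt m$ and $\xi=2mx-n$. For small $\delta$ each minimizer is unique, and in $H^1_\eta$*

$$
\begin{aligned}
\rho&=\rho_0+\delta\xi\rho_0'+o(\delta),\\
\theta&=\theta_0+\delta(\xi\theta_0'+\rho_0'/2)+o(\delta),\\
W&=\rho+\delta\rho_0''+o(\delta).
\end{aligned}\tag{9}
$$

*Proof.* Up to a constant, $S_0=\int[\theta'^2/2+2\sin^2\theta\,(m+\sin^2\theta)]dx$. Completing the square shows that $\theta_0$ is its only minimizer.

Let $\theta$ minimize $S_\delta$. From $S_0[\theta_0]\le S_0[\theta]$ and $S_\delta[\theta]\le S_\delta[\theta_0]$ we get $\|W'\|_2\le\|\rho_0'\|_2$ and $S_0[\theta]\to S_0[\theta_0]$. The compactness argument above gives $\theta\to\theta_0$ locally. Each nonnegative term of $S_0$ must converge separately, so $\theta\to\theta_0$ in $H^1$. Thus $W$ is bounded, and $W-\rho_0\to0$ in $L^2$.

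Since $|\rho'|\le2\rho$, the convolution formula gives $\rho\le(1+2\sqrt\delta)W$. Therefore $\|\rho'\|_2$ is bounded, and $\|\rho-W\|_2\le\sqrt\delta\|\rho'\|_2\to0$. By (2), $\rho-\rho_0\to0$ in $H^1$.

Next substitute $W=(1-\delta\partial_x^2)^{-1}\rho$ into the first two of Eqs. (2). Regard them as a map from $H^1_\eta$ to $L^2_\eta$, with $\rho-\rho_0$ even and $\theta-\theta_0$ odd. The operator $(1-\delta\partial_x^2)^{-1}-1$ has norm $O(\sqrt\delta)$ between these spaces, and it sends $\rho_0$ to $\delta\rho_0''+o(\delta)$.

At $\delta=0$ the linearization is a planar system with limiting exponents $\pm2\sqrt m$. Its only decaying solution, $(\rho_0',\theta_0')$, has $\theta_0'(0)\ne0$. The linearization is therefore invertible in the chosen parity class. The implicit function theorem gives a locally unique solution, and uniqueness for $\eta=0$ identifies it with the minimizer.

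The first-order correction solves

$$\rho_1'=2\rho_1\sin2\theta_0+4\rho_0\theta_1\cos2\theta_0,\qquad \theta_1'=\rho_1+\rho_0''-2\theta_1\sin2\theta_0 .$$

The coefficients in (9) satisfy these equations because $\xi'=2\rho_0\cos2\theta_0$. ∎

## 5. Instability of dark solitons

Let $\gamma=\arctan\sqrt m$ and $s=\sqrt{(k+1)/m}$, and define

$$I_1=32(k\gamma-\sqrt m)-\frac{16D}3\big[(2k+1)\sqrt m-3k\gamma\big],$$

$$
\begin{aligned}
I_2=\frac{16\pi k}{3\sinh\pi s}\Big\{&\sqrt{k+1}\,\big[6(m+3)+D(6m+11)\big]\cosh s\gamma\\
&-\big[6(3m+5)+D(6m^2+26m+25)\big]\sinh s\gamma\Big\}.
\end{aligned}
$$

We show below that $I_1>0$ exactly when $D<D_*(k)$, where

$$D_*(k)=\frac{6(k\gamma-\sqrt m)}{(2k+1)\sqrt m-3k\gamma}>\frac6{k-1}. \tag{10}$$

We also show that $I_2$ vanishes for at most one value of $D$, and never for $D\ge1/2$.

**Theorem 3.** *Fix $k>1$ and $0<D<D_*(k)$ with $I_2\ne0$. For all sufficiently large $\alpha$ the CW background is modulationally stable, but the fundamental DS is unstable. It has eigenvalues $\pm\lambda$, $\pm\lambda^*$ with exponentially localized eigenfunctions, and as $\alpha\to\infty$*

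$$
\operatorname{Re}\lambda=2\sqrt k-\frac{\sqrt k\,I_1^2+o(1)}{64(k+1)\,\alpha^2},\qquad
\operatorname{Im}\lambda=\frac{I_1I_2^2+o(1)}{256\sqrt k\,(k+1)^{5/2}\,\alpha^3}. \tag{11}
$$

In particular, the theorem applies to $D=1$ and every $1<k\le7$. This includes all the soliton wavenumbers used in the examples of Ref. [4]. Stability of the background follows from Theorem 1. The rest of the proof occupies the next four subsections.

### 5.1. Linear modes in the Thirring limit

In sections 5.1 and 5.2 we drop the subscript from $\rho_0,\theta_0$. At $\varepsilon=0$ we have $c_1=2R$ and $c_2=2\Phi$. The operator becomes $\mathcal L_0=J\partial_x+Q(x)$, where $Q$ is symmetric and $JZ=(\Theta,-T,\varphi,-r)$. With $\omega(\tilde Z,Z)=\tilde Z\cdot JZ$, Green's identity is

$$\tilde Z\cdot\mathcal L_0Z-Z\cdot\mathcal L_0\tilde Z=\partial_x\,\omega(\tilde Z,Z). \tag{12}$$

After denominators are cleared, $\mathcal L_0Z=0$ becomes

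$$
\begin{aligned}
&T'=\lambda R,\qquad \Theta'=2\rho R-\lambda\Phi,\\
&(1+2h)\Phi'+2hn\Phi=\lambda(1+2h)\Theta-2[k+(2+4m)h+2mh^2]T,\\
&(1+2h)R'+2hnR=2(1+2h-2mh^2)\Theta-\lambda(1+2h)T .
\end{aligned}
$$

Let $p$ satisfy the dispersion relation

$$\Lambda(\Lambda-4k)=-4p^2,\qquad \Lambda\equiv\lambda^2+p^2 . \tag{13}$$

Substitution, using (8), verifies the exact solutions

$$
\begin{aligned}
&T=e^{px}\Big[n-\frac{4mp}\Lambda(1+h)\Big],\qquad R=\frac{T'}\lambda,\\
&\Theta=\frac{\Lambda+4mh}{2\lambda}\,T,\qquad \Phi=\frac{8mkhe^{px}-2pT}{\Lambda}.
\end{aligned}\tag{14}
$$

We need two of them, both at $\lambda_0=2\sqrt k$:

- $Z_1$ has $p=0$ and $\Lambda=4k$. It lies at the edge of the optical branch of (13), and has $T_1=n$, $\Phi_1=2mh$.
- $Z_2$ has $p=i\Omega_0$ and $\Lambda=-4$, where $\Omega_0=2\sqrt{k+1}$. It is an acoustic wave with the same $\lambda$.

The plane waves on the background are

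$$E_p=e^{px}\Big(\frac p{m\lambda},\,-\frac{2p}{m\Lambda},\,1,\,\frac\Lambda{2\lambda}\Big),$$

and $\omega(E_{-p},E_p)=-(p/m)(\Lambda/\lambda^2+4/\Lambda)$. With $N=(k+1)/(km)$, this gives

$$
\omega(E_{-p},E_p)=\begin{cases}-Np+O(p^3)&\text{near the edge},\\ +Np&\text{for the acoustic wave at }\lambda_0.\end{cases}\tag{15}
$$

These opposite signs, which express opposite Krein signatures, are the source of the instability.

### 5.2. Overlap integrals

Write $\langle\tilde Z,Z\rangle=\int_{\mathbb R}\tilde Z\cdot Z\,dx$, without complex conjugation. By (5) and (9), at $\lambda=\lambda_0$ we have

$$\mathcal LZ_1=\varepsilon F+o(\varepsilon)\ \text{ in }L^2_\eta,\qquad F=F^{(1)}+DF^{(2)},$$

where

$$F^{(1)}=4\lambda_0\rho\,(\Phi_1,R_1,0,0),$$

$$F^{(2)}=\xi Q'Z_1+\Big(-2\rho R_1'',\ \ 2\rho''\Phi_1-2\rho\Phi_1'',\ \ \big(2\rho''-\tfrac{\rho'^2}{\rho}\big)t_1,\ \ -\tfrac{\rho'^2}{\rho}\vartheta_1\Big).$$

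We claim that for the DS

$$\langle Z_1,F\rangle=-I_1,\qquad \langle Z_2,F\rangle=-I_2. \tag{16}$$

By (12), adding $\mathcal L_0V$ to $F^{(2)}$ changes neither pairing if $V$ decays. Take $V=\xi Z_1'+(0,0,0,\rho R_1')$, and use $\mathcal L_0(\xi Z_1')=\xi'JZ_1'-\xi Q'Z_1$. This replaces $F^{(2)}$ by

$$\Big(\lambda_0\rho T_1'-2\rho\theta'\sigma,\ \ 8m^2hB,\ \ \frac{4mhnC}{1+2h}-T_1'',\ \ \frac{\rho'}\rho\,\sigma\Big),$$

where

$$
\begin{aligned}
\sigma&=2(R_1\cos2\theta-\Theta_1\sin2\theta)=\frac{4mh}{\sqrt k}(1+2m+3mh-2m^2h^2),\\
B&=1-2m+(2-7m)h+4m(m-1)h^2+2m^2h^3,\\
C&=3+8h-6mh^2 .
\end{aligned}
$$

The scalar product of this vector with a solution (14) at $\lambda_0$ is

$$\sigma(\rho'\vartheta-2\theta'R)+(T_1'T)'-2T_1''T+G,\qquad G\equiv8m^2hB\varphi+\frac{4mhnC}{1+2h}T .$$

Equations (8), (13) and (14) give $T_1''=4mhn(1-2mh)$ and

$$\rho'\vartheta-2\theta'R=-\frac{32mk^{3/2}}{\Lambda}\,he^{px},$$

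$$
\begin{aligned}
G=16mhe^{px}\Big\{&\frac{4mkB-pn(k+2mh-2m^2h^2)}\Lambda\\
&+m\big[2k+(7+5m)h-4m(m+2)h^2+2m^2h^3\big]\Big\}.
\end{aligned}
$$

Collecting the terms, we obtain

$$\langle Z,F^{(2)}\rangle=16m^2\int e^{px}h\Big(P_0+\frac{4kP_1+pnP_2}\Lambda\Big)dx, \tag{17}$$

where

$$
\begin{aligned}
P_0&=2m+(3+9m)h+(2m-4m^2)h^2-2m^2h^3,\\
P_1&=1-2m-11mh+(4m^2-10m)h^2+6m^2h^3,\\
P_2&=1-1/m-4mh-2mh^2 .
\end{aligned}
$$

Let $K_j=\int e^{px}h^jdx$. Integration by parts with (8) gives $\int e^{px}nh^jdx=pK_j/j$ and

$$4m^2j(j+1)K_{j+2}=(4mj^2-p^2)K_j+4mj(2j+1)K_{j+1}. \tag{18}$$

For the DS we use $\cos\gamma=k^{-1/2}$ and the standard integral

$$\int_{\mathbb R}\frac{e^{i\nu y}\,dy}{\cosh y+\cos\gamma}=\frac{2\pi\sinh\nu\gamma}{\sin\gamma\,\sinh\pi\nu}.$$

This formula and its $\gamma$-derivative give, for $p=2i\sqrt m\,\nu$,

$$K_1=-\frac{\pi\sinh\nu\gamma}{m\sinh\pi\nu},\qquad K_2=\frac{\pi(\sqrt m\,\nu\cosh\nu\gamma-\sinh\nu\gamma)}{m^2\sinh\pi\nu}. \tag{19}$$

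*The edge mode.* Here $\nu=0$, so $K_1=-\gamma/m$ and $K_2=(\sqrt m-\gamma)/m^2$. In (17), $P_0+P_1=1+(3-2m)h-8mh^2+4m^2h^3$. Using (18),

$$
\begin{aligned}
\langle Z_1,F^{(1)}\rangle&=-64m^2\int h^2(1-mh)\,dx=32m^2(K_1+K_2),\\
\langle Z_1,F^{(2)}\rangle&=\tfrac{16}3m^2\big[K_1+(2m+3)K_2\big]=\tfrac{32}3m^3\int h^2(1+h)\,dx .
\end{aligned}\tag{20}
$$

This proves the first of Eqs. (16). It also proves (10), because $-1<h<0$ implies $1-mh>1+h>0$.

*The acoustic mode.* Here $\nu=s$ and $p^2=-4(m+2)$. We find

$$\langle Z_2,F^{(1)}\rangle=-32m^3k(K_2+2K_3)=-32mk\big[2kK_1+m(m+3)K_2\big].$$

Equation (17) becomes

$$
\begin{aligned}
\frac{\langle Z_2,F^{(2)}\rangle}{16m^2}={}&\Big(2m^2+4m-\frac2m\Big)K_1+(3+16m+9m^2)K_2\\
&+\frac{32m+4m^2-12m^3}3K_3-(8m^2+6m^3)K_4 .
\end{aligned}
$$

Eliminating $K_4$ and $K_3$ by (18) gives

$$\langle Z_2,F^{(2)}\rangle=-\tfrac{16}3mk\big[2k(3m+7)K_1+m(6m+11)K_2\big].$$

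Together with (19), this proves the second of Eqs. (16).

*Zeros of $I_2$.* The Cusa–Huygens inequality $\gamma>3\sin\gamma/(2+\cos\gamma)$ gives

$$s\gamma>\frac{3\sqrt{k+1}}{1+2\sqrt k}\ge\frac3{\sqrt5},$$

so $\tanh s\gamma>6/7$. Also $\sqrt{k+1}\le(m+6)/4$. Divide the expression in braces in $I_2$ by $\cosh s\gamma$. By these two bounds, its $D$-independent part is less than $(3m^2+4)/2$, and the coefficient of $D$ is less than $-(3m^2+4)$. Hence $I_2$ is strictly decreasing in $D$, and it is negative for $D\ge1/2$.

### 5.3. Bifurcation from the edge

For small $\varepsilon$, the background dispersion relation is analytic in $(\lambda,p^2,\varepsilon)$ with real coefficients. The plane waves $E_p$, normalized by $T=e^{px}$, continue analytically in $\varepsilon$. The edge does not move, because $E_0=(0,0,1,\sqrt k)$ has $R=\Phi=0$. On the optical branch we put $p=-\kappa$. Then (13) gives

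$$\lambda=\lambda_0-\Big[\frac{k+1}{4k^{3/2}}+O(\varepsilon+|\kappa|^2)\Big]\kappa^2, \tag{21}$$

an analytic function of $\kappa^2$ that is real for real $\kappa^2$. The acoustic wavenumber $\Omega(\lambda)$, close to $\Omega_0$, is real for real $\lambda$. It has $d\Omega/d\lambda>0$, since $d\Omega^2/d\lambda^2=(m+3)/(m+2)$ at $\varepsilon=0$, $\lambda=\lambda_0$.

We work in the class of functions with $r,\varphi$ even and $T,\Theta$ odd. This class contains $Z_1$ and is preserved by $\mathcal L$. Let $[E]$ be a plane wave cut off smoothly to $x>0$ and then extended with this parity. Fix $\eta=\sqrt m$, and seek

$$Z=2\sqrt m\,\big([E_{-\kappa}]+a[E_{i\Omega}]\big)+Z_c,\qquad Z_c\in H^1_\eta, \tag{22}$$

with $\lambda$ given by (21). The unknowns are $\kappa,a\in\mathbb C$ and $Z_c$.

For small $\kappa$ and $\varepsilon$, the expression $\mathcal LZ$ lies in $L^2_\eta$. Indeed, the plane waves solve the background equations, the coefficients approach their limits faster than $e^{-3\sqrt m|x|/2}$, and the kernels inverting (5) decay at a rate of order $\delta^{-1/2}$.

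The map $(\kappa,a,Z_c)\mapsto\mathcal LZ$ is analytic. It and its derivative are jointly continuous in the unknowns and in $\varepsilon\ge0$. This follows from the Lemma and from the fact that the inverses in (5) differ from the identity by $O(\sqrt\varepsilon)$ as operators from $H^1_\eta$ to $L^2_\eta$.

At $\varepsilon=0$ the map vanishes for $\kappa=a=0$, $Z=Z_1$. Since $\lambda$ is even in $\kappa$, its derivative there sends $(\hat\kappa,\hat a,\hat Z_c)$ to $\mathcal L_0\hat Z$, where

$$\hat Z=2\sqrt m\,\big(\hat\kappa\,[\partial_\kappa E_{-\kappa}|_{\kappa=0}]+\hat a\,[E_{i\Omega_0}]\big)+\hat Z_c .$$

We show that this derivative is invertible. The limiting exponents of $\mathcal L_0$ are $0,0,\pm i\Omega_0$, and $Q$ converges exponentially, so the propagator grows at most linearly. Hence, for $f\in L^2_\eta$, the equation $\mathcal L_0\hat Z_c=f$ has exactly one $H^1_\eta$ solution on $x>0$, obtained by integrating from $+\infty$.

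This solution extends with the required parity exactly when $T(0)=\Theta(0)=0$. By (12), these two conditions say that $f$ is orthogonal to the two-dimensional space of homogeneous solutions in our class. That space is spanned by $Z_1$ and by the part of $Z_2$ in the class, which oscillates at infinity. The conditions are therefore $\langle Z_1,f\rangle=\langle Z_2,f\rangle=0$.

It remains to pair $\mathcal L_0\hat Z$ with $Z_1$ and $Z_2$. By (12), only the values of $\omega$ at $\pm\infty$ contribute. The form $\omega$ vanishes on two waves whose exponents do not sum to zero.

- From (15), $\omega(E_0,\partial_\kappa E_{-\kappa}|_0)=N/2$.
- As $x\to-\infty$, we have $Z_2\sim(im\Omega_0-2\sqrt m)E_{i\Omega_0}$, where $|im\Omega_0-2\sqrt m|=2k\sqrt m$. The acoustic part of $\hat Z$ there is $-2\sqrt m\,\hat aE_{-i\Omega_0}$.

Consequently

$$\langle Z_1,\mathcal L_0\hat Z\rangle=\frac{4(k+1)}k\,\hat\kappa,\qquad \langle Z_2,\mathcal L_0\hat Z\rangle=4(k+1)\Omega_0\,e^{i\psi}\hat a,$$

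with a constant real phase $\psi$. The derivative is thus invertible.

The implicit function theorem now gives an exact solution (22) of Eqs. (4) and (5) for all small $\varepsilon$. Its first-order correction satisfies $\mathcal L_0\hat Z=-\varepsilon F$. By (16),

$$\kappa=\frac{kI_1}{4(k+1)}\,\varepsilon+o(\varepsilon),\qquad |a|=\frac{|I_2|}{4(k+1)\Omega_0}\,\varepsilon+o(\varepsilon). \tag{23}$$

Under the hypotheses of Theorem 3, $\operatorname{Re}\kappa>0$ and $a\ne0$.

### 5.4. The growth rate

Every solution of (4) and (5) obeys the flux law $\mathcal J'=(\operatorname{Im}\lambda)\,\mathcal K$, where

$$
\mathcal J=\frac{\omega(Z^*,Z)}{2i}-\frac\delta2\operatorname{Im}(c_1^*c_1'+c_2^*c_2'),\qquad
\mathcal K=2\operatorname{Re}\Big(\frac{T^*\Theta}\rho-\rho r^*\varphi-\varepsilon c_1^*c_2\Big).
$$

To derive it, multiply (4) by $Z^*$, multiply the two equations (5) by $(c_1\pm c_2)^*/4$, add, and take the imaginary part. Parity gives $\mathcal J(0)=0$.

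The same law holds for $Z_\infty=2\sqrt m(E_{-\kappa}+aE_{i\Omega})$ on the uniform background. Subtract the two laws and integrate over $x>0$. The differences decay exponentially, and the integral below is bounded uniformly in $\varepsilon$, so

$$\mathcal J_\infty(0)=\operatorname{Im}\lambda\int_0^\infty(\mathcal K-\mathcal K_\infty)\,dx=O(|\operatorname{Im}\lambda|). \tag{24}$$

There are three contributions to $\mathcal J_\infty(0)/4m$.

- The optical flux is smooth in $(\kappa,\varepsilon)$ and vanishes for real $\kappa$. By (15) it equals $[N/2+o(1)]\operatorname{Im}\kappa$.
- By (15), the acoustic flux equals $[N\Omega_0/2+o(1)]\,|a|^2$.
- The cross term oscillates with a wavenumber close to $\Omega_0$. Applying the flux law to this term alone shows that it is $O(|a\operatorname{Im}\lambda|)$.

By (21),

$$\operatorname{Im}\lambda=-\Big[\frac{k+1}{2k^{3/2}}+o(1)\Big]\operatorname{Re}\kappa\,\operatorname{Im}\kappa, \tag{25}$$

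which is $o(|\operatorname{Im}\kappa|)$. Equation (24) therefore gives

$$\operatorname{Im}\kappa=-[\Omega_0+o(1)]\,|a|^2<0 .$$

It follows from (25) that $\operatorname{Im}\lambda>0$, and hence $\operatorname{Im}\Omega>0$. Both plane waves in (22) decay, so $Z$ is an exponentially localized unstable eigenfunction. Inserting (23) into (21) and (25) yields (11). ∎

For $D>D_*(k)$, the same construction gives $\operatorname{Re}\kappa<0$, so this branch is not an eigenvalue. The same is true of the antidark soliton at every $D$, because $h>0$ makes both quantities in (20) positive.

## 6. Conclusions

We have shown that the modulational-stability border of the $\pi/2$-shifted CW is exactly $\alpha=4Dk(k-1)$ wherever (6) holds, and in particular for all $D\ge1$. Dark and antidark solitons exist for all $k>1$, $\alpha>0$ and $D>0$.

The conclusion of Ref. [4] that the fundamental DS is always stable on a stable background is false, even at $D=1$. For $D<D_*(k)$ and large mismatch, the finite response of the SH binds a mode just below the optical edge. When $I_2\neq0$, this mode grows by emitting acoustic waves of the opposite Krein signature.

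The instability is weak, which may explain why it was not detected. It scales as $\alpha^{-3}$, and $I_2$ is exponentially small as $k\to1$. For orientation only, the leading term of (11) is about $6\times10^{-5}$ at $k=2.4$, $\alpha=40$, $D=1$.

The proof does not give an explicit value of $\alpha$ beyond which Theorem 3 applies. We have not decided the stability of the CW when (6) fails, of the DS at $D\ge D_*$, or of the antidark soliton. Tilted solitons and bound states were not considered.
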